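\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\title{Degeneration of log-concavity for higher-dimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\BN{\mathbb{N}}
\def\BZ{\mathbb{Z}}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\G{\mathbb{G}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\cov{\operatorname{Cov}}

\begin{document}

\begin{abstract}
Let $p_d(n)$ be the number of order ideals of size $n$ in $\BN^d$. For $d=2,3$ this sequence is eventually log-concave, with a margin of order $n^{-1-1/d}$. We prove that for all large $d$ the margin falls to $O(n^{-2+2/d})$ or below infinitely often. We also show that $p_d(n)$ has no asymptotic formula of Hardy--Ramanujan type, and that its generating function has zeros inside the unit disc accumulating at~$1$. The proofs rest on an infinite sequence of first order phase transitions for random partitions.

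\smallskip
\noindent\textbf{MSC classes:} 05A17, 05A16, 11P82, 82B20
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A positive sequence $\{a_n\}$ is \emph{log-concave at $n$} when $a_n^2\ge a_{n-1}a_{n+1}$. The partition function has this property for $n>25$, by work of Nicolas~\cite{N} and of DeSalvo and Pak~\cite{DP}. The plane partition function has it for $n\ge12$, by work of Ono, Pujahari and Rolen~\cite{OPR}.

These two sequences begin a family introduced by MacMahon. A \emph{partition} in dimension $d$ is a finite set $\pi\subset\BN^d$, where $\BN=\{0,1,\ldots\}$, which is closed downward in the coordinatewise order. Let $p_d(n)$ count those with $|\pi|=n$. Thus $d=2,3,4$ give ordinary, plane and solid partitions. The margin of log-concavity is
\[ D_d(n)\,=\,2\log p_d(n)-\log p_d(n-1)-\log p_d(n+1). \]
In these terms,
\begin{equation}\label{rate}
D_d(n)\,\sim\,c_d\,n^{-1-1/d},\quad c_d>0,\qquad\text{for } d=2,3.
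\end{equation}
The first case is~\cite[Cor.~3.1]{DP}, and the second follows from Wright's expansion~\cite{W}. In every dimension $d\ge2$ there are constants $c,C>0$ with
\begin{equation}\label{growth}
c\,n^{1-1/d}\,\le\,\log p_d(n)\,\le\,C\,n^{1-1/d}\qquad\text{for all } n\ge2,
\end{equation}
see~\cite{BPA,Og,Y}. Differentiating twice suggests that \eqref{rate} should hold for all~$d$. We show that it fails by a power of~$n$.

\begin{thm}\label{t:main}
There is an absolute constant $d_0$ with the following property. For every $d\ge d_0$ there is $C>0$ such that each interval $[N,CN]$, with $N$ large, contains an integer $n$ satisfying
\[ D_d(n)\,\le\,C\,n^{-2+2/d}. \]
\end{thm}

The reason is geometric. We picture a large random partition as a crystal with a flat facet parallel to the hyperplane $x_1+\dots+x_d=0$. The facet cannot advance gradually. It moves by a whole layer, of about $n^{1-1/d}$ cells, at a time. The rate \eqref{rate} only allows the size to fluctuate by about $n^{1/2+1/(2d)}$, which is smaller exactly when $d>3$. Most of our work goes into proving that such jumps occur. Theorem~\ref{t:main} does not decide whether $D_d(n)$ actually becomes negative, and we leave this open (see~\S\ref{ss:sign}).

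\smallskip

We turn to two classical questions: whether $p_d(n)$ has an asymptotic formula like those of Hardy--Ramanujan~\cite{HR} and Wright, and whether its generating function has a product formula like those of Euler and MacMahon. For large $d$, both have a negative answer in a strong sense.

\begin{thm}\label{t:HR}
Let $d\ge d_0$ and $c>0$. There is no function $f$, with $f''(x)\le-c\,x^{-1-1/d}$ for all large $x$, such that
\[ \log p_d(n)\,=\,f(n)+o\bigl(n^{1-3/d}\bigr). \]
In particular, no formula $p_d(n)\sim A\,n^{\beta}\exp(c_1n^{\alpha_1}+\dots+c_rn^{\alpha_r})$ with real constants is valid.
\end{thm}

\begin{thm}\label{t:zeros}
For $d\ge d_0$, the series $Z(q)=\sum_n p_d(n)q^n$ has infinitely many zeros in the open unit disc, accumulating at $q=1$. In particular, it is not of the form $R(q)\prod_{k\ge1}(1-q^k)^{-\omega_k}$ with $R$ rational and $|\omega_k|\le e^{o(k)}$.
\end{thm}

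Theorem~\ref{t:HR} establishes, in high dimensions, an oscillation of the kind that Destainville and Govindarajan~\cite{DG} observed numerically for solid partitions (see~\S\ref{ss:hist}).

\smallskip

Sections~\ref{s:pits} and~\ref{s:shift} contain the combinatorial estimates, and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. A short Section~\ref{s:rate} shows that the margin is not eventually monotone. Theorems~\ref{t:HR} and~\ref{t:zeros} are derived in Sections~\ref{s:strong} and~\ref{s:mac}. Earlier work and open problems are collected in Section~\ref{s:final}.

\bigskip

\section{Counting pits}\label{s:pits}

\noindent
From now on $d$ exceeds a suitable absolute constant. In this section and the next, all implied constants are absolute.

Fix $j$ and let $\Lambda_j=\{x\in\BZ^d: x_1+\dots+x_d=j\}$. Let $\G$ be the $d$-regular bipartite graph on $\Lambda_j\cup\Lambda_{j+1}$ in which each \emph{lower} vertex $x\in\Lambda_j$ is joined to the \emph{upper} vertex $x+e_i$ by an edge of \emph{direction}~$i$. Distances are measured in~$\G$. For a vertex set $U$, write $U^-=U\cap\Lambda_j$ and $U^+=U\cap\Lambda_{j+1}$. Let $N(U)$ be the set of its neighbors, and $\partial U$ the set of edges with exactly one end in~$U$.

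A \emph{region} is a finite set $U$ with $N(U^-)\subset U^+$. Its \emph{excess} is $g(U)=|U^+|-|U^-|$. Every edge of $\partial U$ has its upper end in $U$, and $\partial U$ has exactly $g(U)$ edges of each direction. A \emph{pit} is a nonempty region $U$ such that $U$ and its complement are connected, and no vertex has all of its $d$ edges in~$\partial U$.

\begin{lemma}\label{l:geom}
\textup{(a)} Every finite vertex set $Q$ satisfies $|Q|\le|\partial Q|^2$. Every region $U$ of excess $g$ satisfies $|U^+|\le g^{(d-1)/(d-2)}$, and so $|U|\le2g^2$.

\textup{(b)} For a pit $U$, the lower ends of the edges of $\partial U$ form a connected set when points at distance at most $4$ are declared adjacent.

\textup{(c)} If $x$ is one of these lower ends, then at least $d(d-1)/5$ edges of $\partial U$ have their lower end within distance $4$ of~$x$. In particular $g(U)\ge(d-1)/5$.
\end{lemma}

\begin{proof}
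Contract all edges of direction $1$. This map is injective on each layer and turns $\G$ into the standard grid $\BZ^{d-1}$. The two-way infinite paths formed by edges of directions $1$ and $l$ become the lines parallel to a coordinate axis. If such a path meets $Q$, it contains at least two edges of~$\partial Q$. So each coordinate projection of the image of $Q$ has at most $|\partial Q|/2$ points, and at most $g$ points if $Q$ is a region of excess~$g$. By the Loomis--Whitney inequality~\cite{LW}, a finite subset of $\BZ^{d-1}$ whose coordinate projections have at most $s$ points has at most $s^{(d-1)/(d-2)}$ points. This gives~(a).

The unit squares generate the cycle space of the grid, so their lifts, which have length at most $8$, generate that of~$\G$. If (b) fails, then $\partial U$ splits into two nonempty parts such that no lift meets both. Every cycle meets $\partial U$ in an even number of edges. Hence every lift, and therefore every cycle, meets the first part in an even number of edges. But $U$ and its complement are connected, so some cycle contains exactly one edge of each part, a contradiction.

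For (c), let $xy\in\partial U$, so that $x\notin U$ and $y\in U$. Choose a neighbor $x'\in U$ of $y$ and a neighbor $y'\notin U$ of~$x$. Let $\xi=e_a-e_b$ with $a\ne b$. Since $U$ is a region, $x'+e_a\in U$ and $y'-e_b\notin U$. Therefore $\partial U$ contains one of the five edges of the walk
\[ x'+e_a,\quad x'+\xi,\quad y+\xi,\quad x+\xi,\quad y'+\xi,\quad y'-e_b\,. \]
An edge together with its position in the walk determines $\xi$, and there are $d(d-1)$ choices of~$\xi$.
\end{proof}

Given finite sets $S\subset\Lambda_j$ and $F\subset\Lambda_{j+1}$, let $\Gamma$ be the graph formed by the edges between $S$ and $\Lambda_{j+1}\setminus F$. We call $(S,F)$ a \emph{container} if all degrees in $\Gamma$ are at most~$\sqrt d$. It \emph{captures} a region $U$ if $U^-\subset S$ and $F\subset U^+$.

\begin{lemma}\label{l:cont}
For every edge $\eta$ and every $g\ge1$, there is a family of at most $e^{g/100}$ containers such that each pit $U$ of excess $g$ with $\eta\in\partial U$ is captured by one of them.
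\end{lemma}

\begin{proof}
We construct a container from a record of $U$, and show that there are only $\exp O(g\,d^{-1/2}\log d)$ possible records. We use the standard fact that a set of size $M$ has at most $(eM/s)^s$ subsets of size at most $s$, for $0<s\le M$.

\smallskip
\emph{Step 1: locating the boundary.} Among the lower ends of edges of $\partial U$, choose a maximal set $T_0$ which contains the lower end of $\eta$ and has pairwise distances greater than~$8$. By Lemma~\ref{l:geom}(c), $|T_0|\le5g/(d-1)$. By Lemma~\ref{l:geom}(b), $T_0$ is connected when points at distance at most $20$ are adjacent. A graph of degree at most $\Delta$ has at most $\Delta^{2s}$ connected sets of size $s$ through a given vertex. So there are $\exp O(g\,d^{-1}\log d)$ possibilities for $T_0$, and we record it.

Let $B_0$ be the set of vertices within distance $9$ of $T_0$. It contains all ends of edges of $\partial U$, and $|B_0|\le d^9g$. Each component of $\G-B_0$ lies inside or outside $U$, and an infinite one lies outside. At most $g/d$ finite components have $d^{11}$ or more boundary edges. For each of these we record whether it lies in~$U$. By Lemma~\ref{l:geom}(a), the other finite components have at most $d^{21}g$ vertices in total. Add them to $B_0$ to get a set~$B$. Then $|B|\le d^{22}g$, and the record determines $B$ and $U\setminus B$.

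\smallskip
\emph{Step 2: an approximation with $O(g)$ errors.} Let $P$ be the transition operator of the simple random walk on~$\G$. Once the $50$ downward steps of a walk of length $100$ are fixed, its endpoint determines the multiset of upward steps. So all entries of $P^{100}$ are $O(d^{-50})$.

Keep each vertex of $U\cap B$ independently with probability $\rho=d^{-23}$, call the resulting set $T$, and put $\phi=1_{U\setminus B}+\rho^{-1}1_T$. Then $\e|T|\le g/d$, and
\[ \e\,\bigl\|P^{100}(\phi-1_U)\bigr\|_2^2\ \le\ \rho^{-1}\sum_{u\in B}\bigl\|P^{100}1_{\{u\}}\bigr\|_2^2\ =\ O(g\,d^{-5}). \]
By Markov's inequality we may fix $T$ with $|T|\le3g/d$ and $\|P^{100}(\phi-1_U)\|_2^2\le g$. We record $T$, for which there are $\exp O(g\,d^{-1}\log d)$ possibilities.

Since $\|1_U-P1_U\|_1=2|\partial U|/d=2g$, we have $\|1_U-P^{100}1_U\|_1\le200g$. It follows that the set $\widetilde U=\{v:P^{100}\phi(v)\ge1/2\}$ differs from $U$ in $O(g)$ vertices. All of these are within distance $100$ of~$B$.

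\smallskip
\emph{Step 3: cleaning.} We make three greedy passes.

Start with $F_1=\widetilde U^+$. While some $x\in U^-$ has more than $\sqrt d$ neighbors outside $F_1$, add $N(x)$ to~$F_1$. Each step adds more than $\sqrt d$ vertices of $U\setminus\widetilde U$, so there are $O(g/\sqrt d)$ steps. Let $S_1\supset U^-$ be the set of lower vertices with at most $\sqrt d$ neighbors outside~$F_1$. A vertex of $S_1\setminus U$ has at least $d-\sqrt d$ edges which either lie in $\partial U$ or end in $\widetilde U\setminus U$. Hence $|S_1\setminus U|=O(g)$.

Next, start with $S_2=S_1$. While some upper vertex $y\notin U$ has more than $\sqrt d$ neighbors in $S_2$, delete $N(y)$ from~$S_2$. Only vertices of $S_1\setminus U$ are deleted, so there are $O(g/\sqrt d)$ steps. Let $F_2\subset U^+$ be the set of upper vertices with more than $\sqrt d$ neighbors in~$S_2$. A vertex of $U^+\setminus F_2$ lies on at least $d-\sqrt d$ edges of $\partial U$. Hence $|U^+\setminus F_2|=O(g)$.

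Finally, start with $F=F_2$. While some $x\in U^-$ has more than $\sqrt d$ neighbors outside $F$, add $N(x)$ to~$F$. Again there are $O(g/\sqrt d)$ steps. Let $S$ consist of the vertices of $S_2$ with at most $\sqrt d$ neighbors outside~$F$.

By construction, $(S,F)$ is a container which captures $U$. It is determined by $\widetilde U$ and the three sets of vertices selected in the passes, which we record. Every selected vertex is within distance $102$ of $B$, and so lies in a known set of size $d^{O(1)}g$. This leaves $\exp O(g\,d^{-1/2}\log d)$ possibilities, as claimed.
\end{proof}

For each container, fix a minimum vertex cover $K$ of $\Gamma$ and put $\nu=|K|$. By K\"onig's theorem, $\Gamma$ has a matching with $\nu$ edges.

\begin{lemma}\label{l:konig}
A container captures at most $2^\nu$ pits, and every region it captures has excess at least $(1-d^{-1/2})\,\nu$.
\end{lemma}

\begin{proof}
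Let $U$ be a captured pit. A vertex of $S\setminus K$ is in $U$ if and only if all its neighbors are, and these neighbors lie in $F\cup K$. An upper vertex outside $F\cup K$ is in $U$ if and only if one of its neighbors is, and these neighbors lie in $K$ or outside~$S$. So $U\cap K$ determines~$U$.

Now let $U$ be any captured region, and let $xy$ be an edge of the matching with $x\in S$. Either $x\notin U$ or $y\in U$. In the first case, at least $d-\sqrt d$ edges from $x$ to $F$ lie in~$\partial U$. In the second case, at least $d-\sqrt d$ edges from $y$ to $\Lambda_j\setminus S$ do. No edge is counted twice, so $d\,g(U)\ge(d-\sqrt d)\,\nu$.
\end{proof}

\bigskip

\section{The shift}\label{s:shift}

\noindent
An \emph{ideal} is a downward closed set $I\subset\BZ^d$. Its elements are \emph{occupied} sites, and all other sites are \emph{vacant}. We identify a partition $\pi$ with the ideal $\pi\cup(\BZ^d\setminus\BN^d)$. Every ideal which differs from a partition in finitely many sites is again a partition. Indeed, one vacant site outside $\BN^d$ would force infinitely many such sites above it.

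A vertex set $U$ of $\G$ \emph{fits} $I$ if every edge of $\partial U$ has an occupied lower end and a vacant upper end. Given a region $U$ and a direction $i$, the $g(U)$ sites of $U^+\setminus(U^-+e_i)$ are called \emph{free}.

\begin{lemma}\label{l:shift}
Let the region $U$ fit the ideal $I$, and let $\beta$ be any set of free sites. On each line of direction $i$ which passes through $U^-\cup\beta$, occupy the lowest vacant site, if there is one. The resulting set $I'$ is an ideal with $|I'\setminus I|\le|U^+|$, and $\beta$ is its set of occupied free sites. The pair $(I,\beta)$ is determined by $I'$, $U$ and~$i$.
\end{lemma}

\begin{proof}
For $x\in\Lambda_j$, put $h(x)=\sup\{s:x+se_i\in I\}\in\BZ\cup\{\pm\infty\}$. Such a function describes an ideal if and only if
\[ h(x)\,\le\,h(x')+1\qquad\text{whenever } x'=x+e_i-e_l,\ l\ne i. \]
We are adding $1$ to $h$ on $A=U^-\cup(\beta-e_i)$, so only pairs with $x\in A$ and $x'\notin A$ need to be checked. For such a pair, $y=x+e_i$ lies in $U$ and $x'y\in\partial U$. Since $U$ fits $I$, we have $h(x)\le0\le h(x')$, and the inequality survives.

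If $y$ is free, then the edge from $y-e_i$ to $y$ lies in $\partial U$, so $h(y-e_i)=0$. Thus $y\in I'$ if and only if $y\in\beta$. The remaining claims follow.
\end{proof}

For $t>0$, let $\p_t(\pi)=e^{-t|\pi|}/Z(e^{-t})$ be the Boltzmann distribution on partitions. A pit $U$ is \emph{small} if $100\,t\,|U^+|\le g(U)$. By Lemma~\ref{l:geom}(a),
\begin{equation}\label{small}
\text{every pit with } |U^+|\le(100\,t)^{-(d-1)} \text{ is small.}
\end{equation}
Fix $w\in\Lambda_{2j+1}$. The reflection $z\mapsto w-z$ is an automorphism of $\G$ which exchanges the two layers. The image of a pit is called a \emph{bump}, and is assigned the same excess. An event is \emph{decreasing} if it is preserved on passing to a smaller partition.

\begin{prop}\label{p:peierls}
Let $0<t\le1/d$, let $\eta$ be an edge, and let $g\ge1$.

\textup{(a)} The probability that some small pit of excess $g$, with $\eta$ in its boundary, fits $\pi$ is at most $e^{-g/10}$.

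\textup{(b)} Let $\E$ be a decreasing event. The probability that $\E$ holds and some bump of excess $g$, with $\eta$ in its boundary, fits $\pi$ is at most $e^{-g/10}\,\p_t(\E)$.
\end{prop}

\begin{proof}
We begin with (a). Fix a container, and let $\mathcal A$ be the set of partitions fitted by some small pit of excess $g$ which it captures. By Lemma~\ref{l:cont}, it suffices to show that $\p_t(\mathcal A)\le e^{-0.11g}$.

\smallskip
\emph{Case 1: $\nu\le g/2$.} Fix a small pit $U$ of excess $g$. Lemma~\ref{l:shift} gives $2^g$ images $I'$ of each partition $I$ fitted by $U$. All these images are distinct, and $\p_t(I)\le e^{g/100}\,\p_t(I')$. So $U$ fits with probability at most $2^{-g}e^{g/100}$. By Lemma~\ref{l:konig}, $\p_t(\mathcal A)\le2^{-g/2}e^{g/100}$, which is enough.

\smallskip
\emph{Case 2: $\nu>g/2$.} For each $I\in\mathcal A$ choose a pit $U$ as in the definition of $\mathcal A$. Define $J\subset K$ by
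\begin{align*}
J^-&=\{x\in K^-\cap U:\ x \text{ is not a maximal occupied site of } I\},\\
J^+&=\{y\in K^+\setminus U:\ y \text{ is not a minimal vacant site of } I\}.
\end{align*}
We replace $U$ by a set $U_J$ which depends only on $J$ and the container:
\[ U_J^-=J^-\cup\bigl(S\setminus(K^-\cup N(J^+))\bigr),\qquad U_J^+=F\cup(K^+\setminus J^+)\cup N(J^-). \]
Since $K$ covers $\Gamma$, this is a region, and it is captured by the container. Note that $N(J^-)\subset U$ and $N(J^+)\cap U=\varnothing$. In particular $J^+\cap U_J=\varnothing$ and $|U_J^+|\le|U^+|+\nu$.

The region $U_J$ fits $I$. Indeed, let $xy\in\partial U_J$ with $x$ lower. If $x\in U$, then $x\in K^-\setminus J^-$, so $x$ is a maximal occupied site. If $y\notin U$, then $y\in K^+\setminus J^+$, so $y$ is a minimal vacant site. Otherwise $xy\in\partial U$. In all three cases $x$ is occupied and $y$ is vacant.

Choose a direction $i$, depending only on the container, so that at most $\nu/\sqrt d$ vertices of $K$ lie on an edge of $\Gamma$ of direction~$i$. Call the other vertices of $K$ \emph{good}. The \emph{flag} of a good $x\in K^-$ is $x+e_i\in F$, and we say that $x$ is \emph{marked} in an ideal if its flag is not a maximal occupied site. The flag of a good $y\in K^+$ is $y\notin F$ itself, and $y$ is \emph{marked} if it is not a minimal vacant site. The flags are distinct.

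Let $I'$ be obtained from $I$, $U_J$ and some $\beta$ as in Lemma~\ref{l:shift}. We claim:

\begin{enumerate}
\item[(i)] every good vertex in $J$ is marked in $I'$;
\item[(ii)] the flag of a good vertex outside $J$ is free, and exactly one of its two states marks the vertex.
\end{enumerate}

For (i), first let $x\in J^-$, so that the line through $x$ is raised. If $x$ is vacant in $I$, then its flag is vacant in $I'$. Otherwise $x$ has an occupied upper neighbor $y\in U_J$. No edge of $\partial U_J$ ends at $y$, so $y-e_i\in U_J$. Hence $y+e_i$, which lies above the flag, is in~$I'$. Next let $y\in J^+$. If $y$ is occupied, it remains so. Otherwise $y$ has a vacant lower neighbor~$x$. Then $x\notin U_J$ because $y\notin U_J$, and $x\notin\beta-e_i$ because $x$ is vacant. So $x$ remains vacant, which proves~(i).

For (ii), a good $x\in K^-\setminus J$ has $x\notin U_J$ and $x+e_i\in F\subset U_J$. A good $y\in K^+\setminus J$ has $y\in U_J$ and $y-e_i\notin S$. So both flags are free. Changing the state of a free site leaves an ideal, so in $I'$ a free site is either maximal occupied or minimal vacant. This proves~(ii).

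Now choose $\beta$ at random, treating the free sites independently. Each flag in (ii) takes the state that marks its vertex with probability $1/4$. Every other free site is occupied with probability $1/2$. The probability of a given $\beta$ equals
\[ 2^{-g(U_J)}\prod_{v\text{ good},\ v\notin J}c_v(I'),\qquad\text{where } c_v(I')=\begin{cases}1/2&\text{if $v$ is marked in $I'$,}\\ 3/2&\text{otherwise.}\end{cases} \]
The pair $(I',J)$ determines $(I,\beta)$, and $\p_t(I)\le e^{g/100+t\nu}\,\p_t(I')$. Using Lemma~\ref{l:konig}, we obtain
\[ \p_t(\mathcal A)\ \le\ e^{g/100+t\nu}\,2^{-(1-d^{-1/2})\nu}\sum_{I'}\p_t(I')\sum_J\ \prod_{v\text{ good},\ v\notin J}c_v(I'). \]
By (i), here $J$ runs over the subsets of $K$ whose good vertices are all marked in~$I'$. The inner sum factors over the vertices of~$K$. A marked good vertex contributes $1+1/2$, an unmarked one contributes $3/2$, and every other vertex contributes~$2$. Therefore
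\[ \p_t(\mathcal A)\ \le\ e^{g/100}\Bigl(\tfrac34\,e^{1/d}\,4^{1/\sqrt d}\Bigr)^{\nu}\ \le\ e^{g/100-\nu/4}\ \le\ e^{-0.11g}. \]
This proves (a).

\smallskip
For (b), apply the same argument to the ideal $I^*=\{z:w-z\notin I\}$. A bump fits $I$ if and only if the corresponding pit fits~$I^*$. Shifting $I^*$ removes finitely many sites from $I$. The result is a partition which still lies in $\E$ and is at least as likely as~$I$. So the factors $e^{g/100}$ and $e^{t\nu}$ coming from the change of size are not needed, and the sum of $\p_t$ over all images is at most~$\p_t(\E)$.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent
Fix $d\ge d_0$. From here on, constants may depend on~$d$. Write $X=|\pi|$, so that
\[ \p_t(X=n)\,=\,p_d(n)\,e^{-tn}/Z(e^{-t}). \]

\begin{lemma}\label{l:size}
There are constants $c_1,C_1>0$ such that the interval $\W_t=[c_1t^{-d},\,C_1t^{-d}]$ satisfies
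\[ \e_t\bigl[(1+X)\,1_{X\notin\W_t}\bigr]=O(e^{-1/t})\qquad\text{as } t\to0. \]
Moreover, $\log Z(e^{-t})=O(t^{1-d})$.
\end{lemma}

\begin{proof}
We use \eqref{growth}. A single term, with $n$ a small multiple of $t^{-d}$, gives $Z(e^{-t})\ge\exp(c't^{1-d})$ for some $c'>0$. If $c_1$ is small, the terms with $n<c_1t^{-d}$ add up to at most $\exp(c't^{1-d}/2)$. If $C_1$ is large, then $p_d(n)e^{-tn}\le e^{-tn/2}$ for $n>C_1t^{-d}$. Both claims follow.
\end{proof}

The next proposition provides the phase transitions. Its proof uses the FKG inequality~\cite{FKG}: if a probability measure on a finite distributive lattice satisfies $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$, then any two increasing functions have nonnegative covariance. This applies to $\p_t$ conditioned on $\pi$ lying in a box. Letting the box grow, it applies to $\p_t$ itself, for functions of size $O(1+X)$.

\begin{prop}\label{p:jump}
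There are constants $b,c>0$ such that for every large $j$, some $t_j\in[1/(200j),\,b/j]$ satisfies
\[ \e_{t_j}|X-y|\ \ge\ c\,j^{d-1}\qquad\text{for all real } y. \]
\end{prop}

\begin{proof}
Let $1/(200j)\le t\le b/j$, where $b$ is a large constant chosen below. Let $H\subset\BN^d$ be the set of vacant sites of $\Lambda_j$, and define $\Omega$ by
\[ \Omega^+=N(H),\qquad\Omega^-=\{x\in\Lambda_j:N(x)\subset\Omega^+\}\supset H. \]
Then $\Omega$ is a region which fits $\pi$, and no vertex has all its edges in~$\partial\Omega$. It lies in the set $V=(\Lambda_j\cup\Lambda_{j+1})\cap\BN^d$, each layer of which has at most $(2j)^{d-1}$ vertices. It grows as $\pi$ shrinks.

Let $Q$ be a connected component of $\Omega$. Let $\overline Q$ be the complement of the unique infinite component of $\G-Q$. Then $\partial\overline Q\subset\partial\Omega$, and $\overline Q$ is a pit which fits $\pi$. In the same way, each finite component of $\G-Q$ is a bump which fits~$\pi$. We have $\overline Q\subset V$, since a vertex with a negative coordinate is joined to infinity by a path that keeps this coordinate fixed.

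Put $\theta=(100b)^{-(d-1)}$, and call $Q$ \emph{giant} if $|\overline Q|\ge\theta j^{d-1}$. If $Q$ is not giant, then $\overline Q$ is small, by~\eqref{small}. Let $\E_v$ be the event that $v\in\overline Q$ for some giant $Q$, and let $\E=\bigcup_v\E_v$. All of these events are decreasing.

A pit or bump of excess $g$ has at most $2g^2$ vertices. If it contains $v$, then its boundary includes one of the first $2g^2$ edges of any fixed infinite path from~$v$. Put $\tau(s)=\sum_{g\ge s}2g^2e^{-g/10}$. Proposition~\ref{p:peierls} and Lemma~\ref{l:geom}(c) give
\begin{align}
\p_t\bigl(v\text{ lies in a small pit with at least $m$ vertices which fits }\pi\bigr)&\le\tau\bigl(\sqrt{m/2}\,\bigr),\label{pit}\\
\p_t\bigl(\E_v\text{ holds and $v$ lies in a bump which fits }\pi\bigr)&\le\tau\bigl(\tfrac{d-1}5\bigr)\,\p_t(\E_v)\le\tfrac12\,\p_t(\E_v).\label{bump}
\end{align}

\smallskip
\emph{Choice of $t_j$.} At $t=1/(200j)$, every pit contained in $V$ is small, by~\eqref{small}. Summing \eqref{pit} over $v\in V$ with $m=\theta j^{d-1}$ shows that $\p_t(\E)\to0$ as $j\to\infty$.

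At $t=b/j$ with $b$ large, Lemma~\ref{l:size} gives $X<(j/2d)^d$ with probability tending to~$1$. In that case all points of $\Lambda_j$ whose coordinates are at least $j/2d$ are vacant. These points belong to a single component of $\Omega$, and their number is at least a constant times $j^{d-1}$. For $b$ large this component is giant, so $\p_t(\E)\to1$.

Fix such a $b$. By continuity, there is $t=t_j$ with $\p_t(\E)=1/2$.

\smallskip
\emph{The jump.} Choose a constant $m$ so large that $|V|\,\tau(\sqrt{m/2})\le\theta j^{d-1}/8$ for all~$j$. Let $M$ be the number of vertices in components of $\Omega$ of size at least~$m$. Off the event $\E$, each of these vertices lies in a small pit, so \eqref{pit} gives
\[ \e_t[M\,1_{\E^c}]\ \le\ \theta j^{d-1}/8. \]
For large $j$, a giant component $Q$ has at least $m$ vertices, because $|\overline Q|\le(d|Q|)^2$ by Lemma~\ref{l:geom}(a). If $\E_v$ holds and $v$ lies in no bump which fits $\pi$, then $v$ belongs to a giant component. Hence \eqref{bump} gives
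\[ \e_t[M\,1_{\E}]\ \ge\ \tfrac12\sum_v\p_t(\E_v)\ \ge\ \tfrac12\,\theta j^{d-1}\,\p_t(\E)\ =\ \theta j^{d-1}/4. \]
Since $\p_t(\E)=1/2$, these two bounds give $\cov(M,1_\E)\ge\theta j^{d-1}/16$.

Adding one cell to $\pi$ removes at most one site from $H$, and so at most $2d^2$ vertices from~$\Omega$. Removing one vertex from $\Omega$ lowers $M$ by at most $dm$. Thus $\kappa X+M$ is an increasing function of $\pi$ for $\kappa=2d^3m$. The FKG inequality gives $\cov(\kappa X+M,1_\E)\le0$. For every real $y$, we conclude that
\[ \tfrac12\,\e_t|X-y|\ \ge\ \e_t\bigl[(X-y)(\tfrac12-1_\E)\bigr]\ =\ -\cov(X,1_\E)\ \ge\ \frac{\theta j^{d-1}}{16\kappa}\,.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $t=t_j$, and let $Y$ be $X$ conditioned to lie in $\W_t$. By Lemma~\ref{l:size} and Proposition~\ref{p:jump}, for large $j$ we have
\begin{equation}\label{spread}
\e|Y-y|\ \ge\ \tfrac c2\,j^{d-1}\qquad\text{for all } y\in\W_t.
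\end{equation}
Let $\delta$ be the minimum of $D_d(n)$ over the integers in $\W_t$. Suppose that $\delta>0$, and let $n_0$ be a mode of~$Y$. Beyond $n_0$, the ratios of consecutive probabilities are at most $1$ and drop by a factor of at least $e^{\delta}$ at each step. Hence
\[ \p(Y=n+s)\ \le\ e^{-\delta s(s-1)/2}\,\p(Y=n)\qquad\text{for } n\ge n_0,\ s\ge0. \]
Summing over $n$ gives $\p(Y\ge n_0+s)\le e^{-\delta s(s-1)/2}$, and the left tail is bounded in the same way. So $\e|Y-n_0|=O(1+\delta^{-1/2})$, and \eqref{spread} forces $\delta=O(j^{2-2d})$.

Whatever the sign of $\delta$, we have found $n\in\W_t$ with $D_d(n)\le Cj^{2-2d}$. Both endpoints of $\W_t$ are of order $j^d$. It remains to take $j$ to be a suitable multiple of $N^{1/d}$, rounded to an integer.
\end{proof}

\bigskip

\section{Rate of decay}\label{s:rate}

\noindent
Chen, Wang and Xie~\cite{CWX} proved that each finite difference of $\log p_2(n)$ eventually has constant sign. In particular, $D_2(n)$ is eventually decreasing. In high dimensions this breaks down.

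\begin{cor}
For $d\ge d_0$, the third difference of $\log p_d(n)$ takes both signs infinitely often.
\end{cor}

\begin{proof}
Otherwise $D_d$ is eventually monotone, and so eventually of one sign. Then $u(n)=\log p_d(n+1)-\log p_d(n)$ is eventually monotone. By \eqref{growth} it must decrease to~$0$. Hence $D_d(n)=u(n-1)-u(n)$ is eventually nonnegative and summable, and therefore nonincreasing.

For decreasing $u$, the bounds \eqref{growth} imply that $u(n)$ is of order $n^{-1/d}$. Choose an integer $k$ with $u(kn)\le u(n)/2$ for large~$n$. Then
\[ kn\,D_d(n)\ \ge\ u(n)-u(kn)\ \ge\ u(n)/2, \]
so $D_d(n)$ is at least a constant times $n^{-1-1/d}$. This contradicts Theorem~\ref{t:main}.
\end{proof}

\bigskip

\section{Strong log-concavity}\label{s:strong}

\noindent
DeSalvo and Pak proved that $p_2(n)^2>p_2(n-m)\,p_2(n+m)$ for $n>m>1$, as conjectured by Chen~\cite[Thm.~5.1]{DP}. For $m$ of order $n^{1-1/d}$, the rate \eqref{rate} would make the ratio of the two sides exponential in $n^{1-3/d}$. In high dimensions it is at times only polynomial.

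\begin{thm}\label{t:strong}
Let $d\ge d_0$. There are $c,C>0$ such that for every large $N$, there are integers $n$ and $m\ge c\,N^{1-1/d}$ with $N\le n-m<n+m\le CN$ and
\[ p_d(n)^2\ \le\ n^3\,p_d(n-m)\,p_d(n+m). \]
\end{thm}

\begin{proof}
Let $t=t_j$, and let $Y,Y'$ be independent copies of the variable in~\eqref{spread}. Then $\e|Y-Y'|\ge cj^{d-1}/2$, while $|Y-Y'|=O(j^d)$ always. So $|Y-Y'|\ge cj^{d-1}/4$ with probability at least a constant times $1/j$. There are $O(j^{2d})$ pairs of values. Hence some $n_1,n_2\in\W_t$ satisfy
\[ n_2-n_1\ge cj^{d-1}/4\qquad\text{and}\qquad\p_t(X=n_1)\,\p_t(X=n_2)\ge c'j^{-2d-1}, \]
with a constant $c'>0$.

Adding a cell on the first axis shows that $p_d$ is nondecreasing. So we may replace $n_2$ by $n_2+1$ if necessary, at the cost of a factor $e^{-t}$, and write $n_1=n-m$, $n_2=n+m$. Then
\[ \frac{p_d(n)^2}{p_d(n-m)\,p_d(n+m)}\ =\ \frac{\p_t(X=n)^2}{\p_t(X=n_1)\,\p_t(X=n_2)}\ =\ O(j^{2d+1}). \]
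This is less than $n^3$ for large $j$. Choose $j$ of order $N^{1/d}$ as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:HR}]
Suppose that $f$ exists, and take $n,m$ from Theorem~\ref{t:strong}. The bound on $f''$ gives
\[ 2f(n)-f(n-m)-f(n+m)\ \ge\ c\,m^2(CN)^{-1-1/d}\ \ge\ c'N^{1-3/d} \]
for some $c'>0$. By Theorem~\ref{t:strong}, the left side is at most $3\log n+o(N^{1-3/d})$, a contradiction.

For the last assertion, let $f$ be the logarithm of the proposed formula. By \eqref{growth}, its leading term is a positive multiple of $x^{1-1/d}$. So $f''$ satisfies the required bound for some $c>0$.
\end{proof}

\bigskip

\section{MacMahon's conjecture}\label{s:mac}

\noindent
MacMahon conjectured that $Z(q)=\prod_k(1-q^k)^{-\omega_k}$ with $\omega_k=\binom{k+d-3}{d-2}$. This is true for $d=2,3$ and false for $d\ge4$, see~\cite{ABMM}. The following more precise form of Theorem~\ref{t:zeros} shows that, for large $d$, neither a change to other exponents of subexponential growth nor a rational factor can repair it.

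\begin{thm}
Let $d\ge d_0$. For every large $j$, the function $\Phi(s)=Z(e^{-s})$ has a zero within distance $O(j^{-(d-1)/2})$ of $t_j$.
\end{thm}

\begin{proof}
Write $t=t_j$, and suppose that $\Phi$ has no zero in the disc $|s-t|<r$, where $r\le t/2$. Then $\log\Phi$ is analytic there. By Lemma~\ref{l:size},
\[ \operatorname{Re}\bigl(\log\Phi(s)-\log\Phi(t)\bigr)\ \le\ \log\Phi(t/2)\ =\ O(j^{d-1}). \]
The Borel--Carath\'eodory inequality gives $(\log\Phi)''(t)=O(j^{d-1}r^{-2})$. On the other hand, $(\log\Phi)''(t)$ is the variance of $X$, which is at least $c^2j^{2d-2}$ by Proposition~\ref{p:jump}. Hence $r=O(j^{-(d-1)/2})$. Since this is $o(t)$, the result follows.
\end{proof}

These zeros give zeros of $Z$ in the open unit disc which tend to~$1$. A product with $|\omega_k|\le e^{o(k)}$ converges in the disc and has no zeros there, and a nonzero rational function has finitely many. This proves Theorem~\ref{t:zeros}.

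\bigskip

\section{Final remarks}\label{s:final}

\subsection{The sign of the margin}\label{ss:sign}
We have not proved that log-concavity itself fails. At $t=t_j$ the partition hesitates between two states whose mean sizes differ by at least a constant times $j^{d-1}$. If the size is concentrated in each state, then the law of $X$ has two separated peaks, and $D_d$ is negative somewhere between them. Our argument does not rule out that other parts of the partition fluctuate at the same value of $t$ and fill the gap. We do not expect this to happen for all large~$j$.

\begin{conjecture}
For every $d\ge4$, the sequence $p_d(n)$ fails to be log-concave at infinitely many~$n$.
\end{conjecture}

\subsection{Historical background}\label{ss:hist}
Many authors call our partitions $(d-1)$-dimensional. MacMahon's formula was refuted by direct computation in~\cite{ABMM}, but the hope remained that it predicts the leading asymptotics; see~\cite{BGP}. Yeliussizov~\cite{Y} disproved this in high dimensions. That paper, like \cite{BPA} and~\cite{Og}, concerns the leading order $n^{1-1/d}$ of $\log p_d(n)$, and leaves open the possibility of a Hardy--Ramanujan formula with different constants. The simulations of Destainville and Govindarajan~\cite{DG} for $d=4$ indicated a correction term which oscillates as a function of $n^{1/4}$. To our knowledge, no such oscillation had been proved in any dimension.

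\subsection{Other partition functions}
DeSalvo and Pak note in~\cite[\S7.5]{DP} that their analysis does not extend to related sequences for which only rough asymptotics are known. General criteria for log-concavity and the higher Tur\'an inequalities have since been given by Griffin, Ono, Rolen and Zagier~\cite{GORZ}, by Gajdzica, Miska and Ulas~\cite{GMU}, and by Banerjee, Bringmann and Rolen~\cite{BBR}. In applications, these start from a smooth asymptotic formula. Theorem~\ref{t:HR} shows that for high-dimensional partitions a formula of the usual shape does not exist.

\subsection{Sources of the method}
Sections~\ref{s:pits} and~\ref{s:shift} form a Peierls argument, modeled on the work of Galvin and Kahn~\cite{GK} on the hard-core model. The use of a shift with free sites, and of a biased choice of their states, comes from there; Peled~\cite{P} used related ideas for height functions. The greedy passes in Lemma~\ref{l:cont} go back to Sapozhenko~\cite{S}, and the proof of Lemma~\ref{l:geom}(b) is Tim\'ar's~\cite{T}. The argument in~\cite{GK} relies on the $4$-cycles of the cubic lattice. Our graph has none, and Steps 1 and 2 of Lemma~\ref{l:cont} take their place. Growth of a facet through a sequence of first order transitions was established for an effective crystal model by Ioffe and Shlosman~\cite{IS}. The link between phase transitions and complex zeros is due to Yang and Lee~\cite{YL}.

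\subsection{Small dimensions}
No computer calculations are used in this paper. The constant $d_0$ is effective but very large, and we have not tried to reduce it. Sections~\ref{s:rate}--\ref{s:mac} and the deduction of Theorem~\ref{t:main} need only $d\ge4$ and the conclusion of Proposition~\ref{p:jump}. A proof of that proposition for $d=4$ would extend all our results to solid partitions.

\end{document}
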